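\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complementary series for affine actions]{Complementary series for affine actions on translation surfaces}
\author{Claude}
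\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The affine group of a lattice translation surface induces an action of $\SL_2(\R)$ on a bundle of surfaces. Judge and Southerland asked when this action has no complementary series. We give a necessary and sufficient condition: the number of complementary series not coming from the base is the index of an explicit quadratic form on the Hodge bundle. For the double regular $n$-gon we deduce that complementary series occur exactly when $n\geq 7$. We also prove a spectral gap along the fibers depending only on the genus, and classify the lattice surfaces whose affine group has a tempered Koopman representation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a closed translation surface of genus $g\geq2$ and area one, and let $\Aff(X)$ be its group of orientation preserving affine homeomorphisms. We call $X$ a \textit{lattice surface} if the derivatives of these maps form a lattice in $G=\SL_2(\R)$. For such a surface and a finite-index subgroup $\Gamma\leq\Aff(X)$, the group $G$ acts on the finite measure space
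$$Y_\Gamma=(G\times X)/\Gamma,$$
where $\Gamma$ acts on the first factor through the derivative. We write $\pi_X$ for the representation of $G$ on $L^2(Y_\Gamma)$ when $\Gamma=\Aff(X)$. We parameterize the complementary series of $G$ by $s\in(\frac12,1)$, so that the Laplace eigenvalue is $s(1-s)$.

In genus one the corresponding space is homogeneous for $G\ltimes\R^2$, and Kazhdan's argument \cite{Ka} shows that the functions with mean zero on each fiber form a tempered representation (see \cite{ALMR} for the full spectral decomposition). This is the source of the optimal approximation exponents for toral automorphisms in \cite{GGN}. In higher genus the cone points destroy the action of $\R^2$. Judge and Southerland \cite{JS} derived a spectral gap for $\pi_X$ from the work of Avila and Gou\"ezel \cite{AG}, applied it to shrinking target problems, and asked \cite[Section 1]{JS} for which $X$ the representation $\pi_X$ contains no complementary series. One obstruction is that the base $L^2(G/\Gamma)$ may already contain some \cite{EMc,MW}. As far as we know, no other obstruction was known, and no surface of genus at least two was known to be free of complementary series.

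We answer this question by an exact criterion. Before stating it, we describe its outcome for the original lattice surfaces of Veech \cite{Ve}. For $n\geq5$ let $X_n$ be the surface glued from a regular $n$-gon and its image under a half turn, by identifying corresponding sides.

\begin{Thm}\label{t:polygons}
The representation $\pi_{X_n}$ contains no complementary series for $n=5,6$, and contains at least one for every $n\geq7$. None of these occurs in $L^2(G/\Gamma)$.
\end{Thm}

For $n\geq8$ the proof produces at least one complementary series for each odd $k$ with $3\leq k<(3n+2)/8$, and shows that the largest parameter satisfies
\begin{equation}\label{e:explicit}
s\geq\sqrt{\frac{n-6}{n-2}}.
\end{equation}
Thus the spectral gap of $\pi_{X_n}$ tends to zero, although the gap of the base is optimal.

To state the general result, split
$$L^2(Y_\Gamma)=L^2(G/\Gamma)\oplus L^2_{00}(Y_\Gamma),$$
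where the second summand consists of the functions with mean zero on almost every fiber. For $s\in[\frac12,1)$ let $N_\Gamma(s)$ be the rank of the spectral projection to $[0,s(1-s))$ of the Laplacian on the $\SO(2)$-invariant vectors of $L^2_{00}(Y_\Gamma)$. For $\pi_X$ the spectrum below $\frac14$ is discrete \cite{AG,JS}, so $N_\Gamma(s)$ counts the complementary series in $L^2_{00}(Y_\Gamma)$ with parameter greater than $s$.

Let $x_1,x_2$ be flat coordinates and let $m$ be the area measure on $X$. A point $\tau=x+iy$ of the upper half plane $\bH$ gives a complex structure on $X$ for which $\omega_\tau=dx_1+\tau\,dx_2$ is holomorphic. Set
$$\cM_\tau=\Big\{\varphi\in L^2(X)\ \Big|\ \varphi\,\omega_\tau\text{ is holomorphic and }\int_X\varphi\,dm=0\Big\},$$
and let $P=P_\tau$ be the orthogonal projection onto $\cM_\tau$. These spaces form a bundle $\cM$ of rank $g-1$ over the Teichm\"uller curve $C=\Gamma\backslash\bH$. It is the nontautological part of the Hodge bundle, twisted by a line bundle. On its smooth compactly supported sections define the real quadratic form
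\begin{equation}\label{e:Q}
Q_s(\varphi)=\int_C\Big(4y^2\|P\partial_\tau\varphi\|^2+s^2\|\varphi\|^2-s\Re\int_X\varphi^2\,dm\Big)\frac{dx\,dy}{y^2}.
\end{equation}
Its \textit{index}, $\ind Q_s$, is the supremum of the dimensions of the real subspaces on which it is negative definite.

\begin{Thm}\label{t:index}
For every lattice surface $X$, every finite-index subgroup $\Gamma\leq\Aff(X)$ and every $s\in[\frac12,1)$ we have
$$N_\Gamma(s)=\ind Q_s.$$
In particular, $\pi_X$ has no complementary series if and only if $C=\Aff(X)\backslash\bH$ has no Laplace eigenvalue in $(0,\frac14)$ and $Q_{1/2}\geq0$.
\end{Thm}

\begin{rem}
The form $Q_s$ depends only on the monodromy and the period map of $C$. The theorem is a criterion and does not list the surfaces satisfying it. By \cite{EMc}, the condition on the base alone includes the small eigenvalue problem for all finite-index subgroups of $\Gamma(2)$ containing $-I$.
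\end{rem}

\begin{rem}\label{r:Shimura}
The form $\int_X\varphi^2dm$ is Forni's second fundamental form \cite{Fo2}. By M\"oller \cite{Mo} and Aulicino and Norton \cite{AN}, the nontautological Lyapunov exponents of a lattice surface all vanish exactly when it lies in the $G$-orbit of the Eierlegende Wollmilchsau (genus $3$) or of the Ornithorynque (genus $4$). On these orbits Forni's form vanishes on $\cM$, so $L^2_{00}(Y_\Gamma)$ is tempered for every $\Gamma$. Both have Veech group $\SL_2(\Z)$ (see \cite{MY}), and hence $\pi_X$ has no complementary series.
\end{rem}

The proof of Theorem \ref{t:index} replaces the Laplacian by a first order operator acting on families of one-forms on $X$. This operator preserves closed forms and exact forms. On exact forms its numerical range is bounded by $\frac12$, so any spectrum beyond $\frac12$ comes from cohomology. The Hodge theory we use is that of Forni \cite{Fo1,Fo2}. The passage between the first and second order problems is of the kind used for Dirac operators in \cite{DES}.

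For the groups $\SO(n-1,1)\ltimes\R^n$, separating the fibers from the base gives a spectral gap that is the same for all finite-index subgroups \cite{GKY}. Our method gives a bound of this type for translation surfaces.

\begin{Thm}\label{t:uniform}
For every $g\geq2$ there is $s_g<1$ such that $N_\Gamma(s_g)=0$ for all lattice surfaces $X$ of genus $g$ and all finite-index subgroups $\Gamma\leq\Aff(X)$.
\end{Thm}

By \eqref{e:explicit}, the dependence on $g$ cannot be removed. Finally, one can ask for the stronger property that the representation of $\Aff(X)$ on $L^2_0(X)$ is itself tempered, that is, weakly contained in the regular representation. This holds for $\SL_2(\Z)$ acting on the torus. Here the answer is a complete list.

\begin{Thm}\label{t:Koopman}
For a lattice surface $X$ of genus at least two, the representation of $\Aff(X)$ on $L^2_0(X)$ is tempered if and only if $X$ lies in the $G$-orbit of the Eierlegende Wollmilchsau or of the Ornithorynque.
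\end{Thm}

\section{Preliminaries and notation}
\subsection{Notation}
Let $H=L^2_0(X)$ be the space of complex valued functions of mean zero. For $p,q\in H$ we write
$$\langle p,q\rangle=\int_Xp\bar q\,dm,\qquad (p,q)=\int_Xpq\,dm.$$
Gradients on $\bH$ are hyperbolic. Integrals over $C$, or over subsets of $\bH$, are taken with respect to hyperbolic area unless another measure is displayed. Since $C$ is complete, there are smooth compactly supported functions $\chi_j\uparrow1$ on $C$ with $\sup|\nabla\chi_j|\to0$. We call these \textit{cutoffs}.

\subsection{Sections}
Identify $G$ with the orbit
$$\cG=\{a\omega_i+b\bar\omega_i\mid |a|^2-|b|^2=1\}.$$
Each $\omega\in\cG$ satisfies $\frac i2\omega\wedge\bar\omega=dm$ and is proportional to exactly one $\omega_\tau$. The group $\Gamma$ acts on functions, on forms and on $\cG$ by $\gamma_*=(\gamma^{-1})^*$. A \textit{section of weight $k$} is a $\Gamma$-equivariant map $F$ from $\cG$ to scalars, functions or forms, such that $F(e^{i\theta}\omega)=e^{ik\theta}F(\omega)$. A \textit{test section} is a smooth section with compact support modulo $\Gamma$. The $\SO(2)$-invariant vectors of $L^2_{00}(Y_\Gamma)$ are the square integrable $H$-valued sections of weight zero.

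Define the derivation
$$RF(\omega)=\frac{\partial}{\partial\mu}F\Big(\frac{\omega+\mu\bar\omega}{\sqrt{1-|\mu|^2}}\Big)\Big|_{\mu=0}.$$
It lowers the weight by two and satisfies $R\omega=\bar\omega$ and $R\bar\omega=0$. In weight zero it equals $2y\partial_\tau$ up to a factor of modulus one. Since $R$ lies in the complexified Lie algebra of $G$,
\begin{equation}\label{e:parts}
\int_CRF=0\quad\text{for every scalar test section $F$ of weight two.}
\end{equation}

For an $H$-valued test section $p$ of weight zero let
$$E_s(p)=\int_C\|Rp\|^2+s^2\|p\|^2-s\Re(p,p).$$
Write $p=p_1+ip_2$ with $p_1,p_2$ real. By Stokes' theorem $\int_C\|Rp\|^2=\int_C\|\nabla p\|^2$, so
$$E_s(p)=\int_C\big(\|\nabla p_1\|^2-s(1-s)\|p_1\|^2\big)+\int_C\big(\|\nabla p_2\|^2+s(1+s)\|p_2\|^2\big).$$
Test sections are a form core for the Laplacian, and the variational principle gives
\begin{equation}\label{e:NE}
N_\Gamma(s)=\ind E_s .
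\end{equation}

\subsection{Closed and exact forms}
The space $\cA=\{p\omega+q\bar\omega\mid p,q\in H\}$ is the same for all $\omega\in\cG$. For $\alpha=p\omega+q\bar\omega$ and $\alpha'=p'\omega+q'\bar\omega$ set
$$\langle\alpha,\alpha'\rangle=\langle p,p'\rangle+\langle q,q'\rangle,\qquad
[\alpha,\alpha']=\frac i2\int_X\alpha\wedge\overline{\alpha'}=\langle p,p'\rangle-\langle q,q'\rangle.$$
The first pairing depends on $\tau$ and the second does not. Let $\cZ\subset\cA$ be the subspace of weakly closed forms, and let $\cE=\{df\mid f\in W^{1,2}(X)\}\subset\cZ$. Both are closed, stable under conjugation and independent of $\tau$. We write $\Pi=\Pi_\tau$ for the orthogonal projection onto $\cE$.

\begin{Lem}\label{l:Hodge}
For every $\omega\in\cG$ the following hold.
\begin{enumerate}
\item $\cZ=\cE\oplus\cM\omega\oplus\overline{\cM}\bar\omega$ is an orthogonal sum, and $[\cE,\cZ]=0$.
\item If $p\omega+q\bar\omega\in\cE$ then $\|p\|=\|q\|$ and $Pp=0$. Conversely, each $p\in H$ with $Pp=0$ is the $\omega$-coefficient of exactly one exact form, namely $2\Pi(p\omega)$.
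\item $\Pi$ and $P$ depend smoothly on $\tau$ in the operator norm.
\end{enumerate}
\end{Lem}
\begin{proof}
The first part is the Hodge decomposition together with Stokes' theorem. It gives $\|p\|=\|q\|$ and $Pp=0$ for exact forms. A square integrable $(1,0)$-form orthogonal to the holomorphic forms equals $\partial f$ for some $f\in W^{1,2}$. Since $\partial f-\bar\partial f$ is orthogonal to $\cE$, we have $df=2\Pi(\partial f)$. Finally, the orthogonal projections onto the fixed subspaces $\cE$ and $\cZ$ vary smoothly with the inner product, and their difference sends $p\omega$ to $(Pp)\omega$.
\end{proof}

\section{Reduction to the Hodge bundle}
In this section we prove Theorem \ref{t:index}. We first write $E_s$ as the sum of $Q_s$ and a square, and then show that for $s>\frac12$ the square can be made arbitrarily small.

\subsection{A first order operator}
For an $\cA$-valued section $\alpha=p\omega+q\bar\omega$ of weight one, the coefficients $p$ and $q$ have weights zero and two. Define the real linear operator
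\begin{equation}\label{e:D}
D\alpha=\overline{R\alpha}=\overline{(p+Rq)}\,\omega+\overline{Rp}\,\bar\omega .
\end{equation}
Then $D\alpha$ again has weight one. Since $\cE$ and $\cZ$ do not depend on $\omega$, the operator $D$ preserves sections with values in either of them. A weight one section with values in $\cE$ will be called \textit{exact}. To a test section $\varphi$ of $\cM$ and $s>0$ we attach the $\cZ$-valued section
$$h_\varphi=\varphi\,\omega+s^{-1}\overline{PR\varphi}\,\bar\omega .$$

\begin{Prop}\label{p:identity}
Let $s>0$, let $\varphi$ be a test section of $\cM$, and let $e$ be an exact test section. Write $h_\varphi+e=p\omega+q\bar\omega$. Then $Pp=\varphi$, $\|p-\varphi\|\leq\|q\|$ and
\begin{equation}\label{e:identity}
E_s(p)=Q_s(\varphi)+\int_C\|\overline{Rp}-sq\|^2 .
\end{equation}
Every $H$-valued test section $p$ of weight zero arises in this way.
\end{Prop}
\begin{proof}
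For any test section $\alpha=p\omega+q\bar\omega$ of weight one put
$$J(\alpha)=s\Re\int_C[s\alpha-D\alpha,\alpha].$$
By \eqref{e:D} we have $\Re[D\alpha,\alpha]=\Re\big((p,p)+(Rq,p)-(Rp,q)\big)$. Applying \eqref{e:parts} to $(p,q)$ gives
\begin{align}
J(\alpha)&=\int_Cs^2\|p\|^2-s^2\|q\|^2-s\Re(p,p)+2s\Re(Rp,q)\notag\\
&=E_s(p)-\int_C\|\overline{Rp}-sq\|^2.\label{e:J}
\end{align}
In particular $J(h_\varphi)=E_s(\varphi)-\int_C\|(1-P)R\varphi\|^2=Q_s(\varphi)$. The sections $e,De$ take values in $\cE$, and $h_\varphi,Dh_\varphi$ take values in $\cZ$. As $[\cE,\cZ]=0$, we get $J(h_\varphi+e)=J(h_\varphi)$, and \eqref{e:identity} follows from \eqref{e:J}.

Write $e=p'\omega+q'\bar\omega$. By Lemma \ref{l:Hodge}, $p'\perp\cM$, $q'\perp\overline\cM$ and $\|p'\|=\|q'\|$. Hence $Pp=\varphi$ and $\|p-\varphi\|=\|q'\|\leq\|q\|$. For the last claim take $\varphi=Pp$ and $e=2\Pi((p-\varphi)\omega)$.
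\end{proof}

\begin{rem}
On a torus $\cM=0$, and \eqref{e:identity} at $s=\frac12$ recovers Kazhdan's bound without using translations.
\end{rem}

\subsection{The operator on exact forms}
\begin{Lem}\label{l:dense}
Let $s>\frac12$. The sections $(s-D)e$, with $e$ an exact test section, are dense in the space of square integrable exact sections.
\end{Lem}
\begin{proof}
Suppose that $\eta=p\omega+q\bar\omega$ is exact and square integrable, and that
\begin{equation}\label{e:orth}
\Re\int_C\langle(s-D)e,\eta\rangle=0
\end{equation}
for all exact test sections $e$. We must show that $\eta=0$.

We first check regularity. Let $\alpha=p'\omega+q'\bar\omega$ be any test section of weight one. Then $D\Pi\alpha=\Pi D\alpha+\overline{(R\Pi)\alpha}$ and $\Pi\eta=\eta$, so \eqref{e:orth} with $e=\Pi\alpha$ gives
$$\Re\int_C(p',p)+(Rq',p)+(Rp',q)=\Re\int_C\big\langle s\alpha-\overline{(R\Pi)\alpha},\eta\big\rangle .$$
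The right side contains no derivative of $\alpha$. Thus the distributions $Rp$ and $Rq$ are locally square integrable. Locally $R$ is a Cauchy--Riemann operator, so $\eta\in W^{1,2}_{\rm loc}$. (The usual proof by Plancherel's theorem applies to Hilbert space valued functions.)

Let $\chi$ be a cutoff. Approximating $\chi\eta$ in $W^{1,2}$ by test sections and applying $\Pi$, we see that \eqref{e:orth} holds for $e=\chi\eta$. By \eqref{e:D},
$$\Re\langle D(\chi\eta),\eta\rangle=\Re\Big(\chi\,(p,p)+R\big(\chi\,(p,q)\big)+(R\chi)(p,q)\Big).$$
The middle term integrates to zero. Since $\eta$ is exact, $\|p\|^2=\|q\|^2=\frac12\|\eta\|^2$. Therefore
$$\Big(s-\frac12\Big)\int_C\chi\|\eta\|^2\leq\frac12\sup|\nabla\chi|\int_C\|\eta\|^2 .$$
Letting $\chi\uparrow1$ gives $\eta=0$.
\end{proof}

\subsection{Proof of the index formula}
\begin{proof}[Proof of Theorem \ref{t:index}]
By Proposition \ref{p:identity}, $E_s(p)\geq Q_s(Pp)$. Thus $P$ maps any subspace on which $E_s$ is negative definite injectively to one on which $Q_s$ is negative definite. By \eqref{e:NE} we get $N_\Gamma(s)\leq\ind Q_s$.

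For the converse let $s>\frac12$ and let $\varphi$ be a test section of $\cM$. The closed form $(s-D)h_\varphi$ has $\bar\omega$-coefficient $-\overline{(1-P)R\varphi}$, which is orthogonal to $\overline\cM$. By Lemma \ref{l:Hodge} it equals $e_0+\varphi'\omega$, where $e_0$ is an exact test section and $\varphi'\in\cM$. If $h_\varphi+e=p\omega+q\bar\omega$, then $sq-\overline{Rp}$ is the $\bar\omega$-coefficient of $(s-D)(h_\varphi+e)$. Hence
$$\int_C\|\overline{Rp}-sq\|^2\leq\int_C\|e_0+(s-D)e\|^2,$$
and Lemma \ref{l:dense} makes this arbitrarily small.

Now let $Q_s$ be negative definite on a space $U$ of finite dimension. Choose $e$ as above for each element of a basis of $U$, and extend the choice $\R$-linearly. If the errors are small enough, \eqref{e:identity} gives $E_s(p)<0$ for every nonzero $\varphi\in U$. So $\dim U\leq N_\Gamma(s)$. Finally, if $Q_{1/2}$ is negative definite on $U$, then so is $Q_s$ for some $s>\frac12$, and $\dim U\leq N_\Gamma(s)\leq N_\Gamma(\frac12)$.
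\end{proof}

\section{Upper and lower bounds for regular polygons}
Throughout this section $X=X_n$ and $\Gamma=\Aff(X_n)$. The genus is $g=\lfloor\frac{n-1}2\rfloor$, and we put $\mu_k=2\cos\frac{k\pi}n$ for $1\leq k\leq g$.

\subsection{Monodromy and period maps}
The surface $X_n$ is the curve $w^2=1-z^n$ with the form $dz/w$. Its $G$-orbit contains the surface given by Thurston's construction \cite{Th} for a chain of $n-1$ curves, which we take as base point. Let $A$ and $B$ be the multitwists in the odd and even curves. Their derivatives generate the Veech group modulo $\pm I$. This is a triangle group, of type $(2,n,\infty)$ for odd $n$ and $(\frac n2,\infty,\infty)$ for even $n$. For these facts see \cite{Ve,Le,Mc}.

The positive eigenvalues of the adjacency matrix of the chain are the $\mu_k$. By the Picard--Lefschetz formula, $H^1(X,\R)$ is therefore a symplectically orthogonal sum of planes $V_1,\dots,V_g$ on which, after possibly inverting both twists, they act by
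$$\rho_k(A)=\begin{pmatrix}1&\mu_k\\0&1\end{pmatrix},\qquad
\rho_k(B)=\begin{pmatrix}1&0\\-\mu_k&1\end{pmatrix}.$$
Here the basis $(u_k,u_k')$ of $V_k$ satisfies $\int u_k'\wedge u_k=1$, and $(u_1,u_1')=(dx_2,dx_1)$.

The group $\Gamma$ is generated by $A$, $B$ and the hyperelliptic involution $\iota$, which acts on cohomology by $-1$. Indeed, an affine map with derivative $\pm I$ has the form $(z,w)\mapsto(\pm z,\pm w)$. For odd $n$ this leaves only $1$ and $\iota$. For even $n$ these four maps are generated by $\iota$ and $(AB)^{n/2}$, because
\begin{equation}\label{e:center}
\rho_k\big((AB)^{n/2}\big)=(-1)^{k+n/2}I .
\end{equation}

The $\rho_k$ are absolutely irreducible, and the traces of $AB$ distinguish them. Isotypic components of the monodromy are sub-variations of Hodge structure \cite{De}. So there are holomorphic equivariant maps $\phi_k:\bH\to\bH$ such that $\phi_k(\tau)u_k+u_k'$ is the class of a holomorphic form $\eta_k(\tau)$. These are the modular embeddings of \cite{CW,BM}, and we recall how to identify them. The triangle
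$$T_k=\{\tau\in\bH\mid 0\leq x\leq\mu_k/2,\ |\tau|\geq1\}$$
has angles $\frac\pi2,\frac{k\pi}n,0$ and area $a_k=\frac{(n-2k)\pi}{2n}$.

\begin{Lem}\label{l:period}
The map $\phi_k$ is the conformal map $T_1\to T_k$ matching the vertices, extended by reflection.
\end{Lem}
\begin{proof}
The reflected map $\phi$ is holomorphic on $\bH$ and satisfies
\begin{equation}\label{e:phi}
\phi(\tau+\mu_1)=\phi(\tau)+\mu_k,\quad \phi(-1/\tau)=-1/\phi(\tau),\quad \phi(-\bar\tau)=-\overline{\phi(\tau)}.
\end{equation}
So it has the same equivariance as $\phi_k$. For almost every $\xi\in\R$ both maps have nontangential limits at $\xi$, and there are $\gamma_j\in\Gamma$ with $\gamma_j\tau\to\xi$ nontangentially for all $\tau$. The distance from $\phi(\gamma_j\tau)$ to $\phi(\gamma_j\tau')$ does not depend on $j$. As $\phi$ is not constant, its limit lies on $\partial\bH$. The distance from $\phi(\gamma_j\tau)$ to $\phi_k(\gamma_j\tau)$ does not depend on $j$ either, so the two limits agree. Hence $\phi=\phi_k$.
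\end{proof}

In particular, all zeros of $\phi_k'$ have order $k-1$, and $\phi_k'\to\mu_k/\mu_1$ as $y\to\infty$.

\subsection{The form $Q_s$ in coordinates}
For a holomorphic map $\phi:\bH\to\bH$ and a function $c$ put
$$q_s^\phi(c)=\Big(\frac{4y\,|\partial_{\bar\tau}c|^2}{\Im\phi}+\frac{s^2|c|^2}{y\Im\phi}-\frac{s\Re(c^2\overline{\phi'})}{(\Im\phi)^2}\Big)dx\,dy.$$
For a matrix $M$ with bottom row $(r_1,r_2)$ write $j(M,z)=r_1z+r_2$.

\begin{Lem}\label{l:coordinates}
Sections $\varphi$ of $\cM$ correspond to tuples $(c_2,\dots,c_g)$ of functions on $\bH$ satisfying
\begin{equation}\label{e:law}
c_k(\gamma\tau)=\frac{j(\rho_1(\gamma),\tau)}{j(\rho_k(\gamma),\phi_k(\tau))}\,c_k(\tau),\qquad\gamma\in\Gamma,
\end{equation}
and $Q_s(\varphi)=\sum_k\int_Cq_s^{\phi_k}(c_k)$.
\end{Lem}
\begin{proof}
The functions $\varphi_k=\eta_k/\omega_\tau$, $2\leq k\leq g$, form an orthogonal basis of $\cM_\tau$, with $\|\varphi_k\|^2=\Im\phi_k/y$. The form $\partial_{\bar\tau}\eta_k=(\partial_{\bar\tau}\varphi_k)\omega_\tau$ is exact, so it vanishes by Lemma \ref{l:Hodge}(2). Also $\partial_\tau\eta_l=(\partial_\tau\varphi_l)\omega_\tau+\varphi_l\,dx_2$, which gives Rauch's formula
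$$(\varphi_k,\varphi_l)=\int_X\eta_k\wedge\partial_\tau\eta_l=\delta_{kl}\,\phi_k'.$$
Set $c_k=\langle\varphi_k,\varphi\rangle$. Then $\varphi=\sum_k\bar c_k\varphi_k/\|\varphi_k\|^2$ and $\partial_{\bar\tau}c_k=\langle\varphi_k,\partial_\tau\varphi\rangle$. Substituting in \eqref{e:Q} gives the formula for $Q_s$. Finally $\gamma_*\eta_k(\tau)=j(\rho_k(\gamma),\phi_k(\tau))\,\eta_k(\gamma\tau)$ and $\eta_1=\omega_\tau$, so equivariance of $\varphi$ is equivalent to \eqref{e:law}.
\end{proof}

\subsection{Upper bounds}
The absence of complementary series will follow from a Hardy inequality on a triangle.

\begin{Lem}\label{l:triangle}
Let $\phi:\bH\to\bH$ be holomorphic, and suppose it maps a geodesic triangle $T$ conformally onto a geodesic triangle $T'$, vertices to vertices. Ideal vertices are allowed. Let $c$ be a compactly supported Lipschitz function on $T$ such that $c^2/\phi'$ is real on all three sides and nonpositive on one of them. Then $\int_Tq^\phi_s(c)\geq0$ for all $s>0$.
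\end{Lem}
\begin{proof}
Let $o$ be the vertex of $T'$ opposite the image of the distinguished side. If $o\in\bH$ let $\psi(\zeta)=2\log\cosh(d(o,\zeta)/2)$. If $o$ is ideal let $\psi$ be a Busemann function increasing away from $o$. In both cases
$$4\psi_{\zeta\bar\zeta}=(\Im\zeta)^{-2},\qquad 2|\psi_\zeta|\leq(\Im\zeta)^{-1}.$$
The outward normal derivative $\partial_n\psi$ vanishes on the two sides through $o$ and is nonnegative on the third side. Put $W=\psi_\zeta\circ\phi$. Then
$$\frac{c^2\overline{\phi'}}{(\Im\phi)^2}=4\partial_{\bar\tau}(c^2W)-8cW\partial_{\bar\tau}c,$$
and
$$8s|cW\partial_{\bar\tau}c|\leq\frac{4s|c||\partial_{\bar\tau}c|}{\Im\phi}\leq\frac{4y|\partial_{\bar\tau}c|^2}{\Im\phi}+\frac{s^2|c|^2}{y\Im\phi}.$$
By Stokes' theorem, and since $c^2/\phi'$ is real on $\partial T$,
$$\int_Tq_s^\phi(c)\geq-2s\Im\oint_{\partial T}c^2W\,d\tau=-s\oint_{\partial T'}\Big(\frac{c^2}{\phi'}\circ\phi^{-1}\Big)\partial_n\psi\,|d\zeta|\geq0.\qedhere$$
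\end{proof}

The following consequence is classical. We include the proof, a nodal domain argument as in \cite{Ot}.

\begin{Cor}\label{c:base}
The curve $C$ has no Laplace eigenvalue in $(0,\frac14)$.
\end{Cor}
\begin{proof}
The curve $C$ is the double of a triangle $T$. Take a real eigenfunction $f$ with eigenvalue $\lambda\in(0,\frac14)$, even or odd under the reflection. For each nodal domain $\Omega$ of $f|_T$, the function $f1_\Omega$ has Rayleigh quotient $\lambda$. Apply Lemma \ref{l:triangle} with $\phi=\mathrm{id}$ and $s=\frac12$ to its products with cutoffs. It follows that $\Omega$ meets all three sides. This is impossible if $f$ is odd. If $f$ is even, it has mean zero on $T$ and so has at least two nodal domains. These two domains and the exterior of $T$ are each adjacent to all three sides, contradicting the nonplanarity of $K_{3,3}$.
\end{proof}

\begin{Prop}\label{p:upper}
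For $n=5,6$ we have $Q_{1/2}\geq0$.
\end{Prop}
\begin{proof}
In both cases $g=2$. Write $c=c_2$ and $\phi=\phi_2$. If $n=6$, then \eqref{e:center} and \eqref{e:law} give $c=-c$, so there are no nonzero sections.

Let $n=5$. Using $\mu_1^2=1+\mu_1$ and $\mu_2^2=1-\mu_2$, we find
$$\rho_1(ABABA)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}=-\rho_2(ABABA).$$
Thus \eqref{e:law} reads
\begin{equation}\label{e:pentagon}
c(\tau+\mu_1)=c(\tau),\qquad c(-1/\tau)=-\frac{\tau}{\phi(\tau)}\,c(\tau).
\end{equation}
By \eqref{e:phi}, the real linear involution $c(\tau)\mapsto\overline{c(-\bar\tau)}$ preserves both \eqref{e:pentagon} and $Q_s$. We may therefore assume that $c(-\bar\tau)=\epsilon\,\overline{c(\tau)}$ with $\epsilon=\pm1$. Then $Q_s=2\int_{T_1}q^\phi_s(c)$.

On the vertical sides of $T_1$ we have $c^2=\epsilon|c|^2$ and $\phi'>0$. On the circular side $-\bar\tau=-1/\tau$, so
$$\frac{c^2}{\phi'}=-\epsilon|c|^2\frac{\phi}{\tau\phi'},\qquad\text{where}\quad \frac{\tau\phi'}{\phi}=\frac{d\arg\phi}{d\arg\tau}>0.$$
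For either value of $\epsilon$, Lemma \ref{l:triangle} applies.
\end{proof}

\subsection{Lower bounds}
Let $k\geq3$ be odd and write $\phi=\phi_k$. Then $\phi'$ has a holomorphic square root on $\bH$. By the chain rule, $\sqrt{\phi'}$ satisfies \eqref{e:law} up to a character with values $\pm1$. This character is trivial on $\iota$. It is trivial on $A$ because $\phi'$ has a nonzero limit as $y\to\infty$. It is then trivial on $B$, since the symmetry $\phi(-1/\tau)=-1/\phi(\tau)$ conjugates the pair $(\rho_1(A),\rho_k(A))$ to $(\rho_1(B),\rho_k(B))$. Hence $\sqrt{\phi'}$ satisfies \eqref{e:law}.

Let $v$ be a real compactly supported Lipschitz function on $T_1$, extended to $\bH$ by even reflection. Take $c_k=v\sqrt{\phi'}$ and set the other components to zero. This section is a $W^{1,2}$ limit of test sections, so it may be used to bound the index. Put $b=y|\phi'|/\Im\phi$. Then $b\leq1$ by the Schwarz lemma, and $\int_{T_1}b^2=a_k$. By Lemma \ref{l:coordinates}, the value of $Q_s$ on our section is a positive multiple of
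$$I_s(v)=\int_{T_1}b|\nabla v|^2+s^2b\,v^2-s\,b^2v^2 .$$

\begin{Prop}\label{p:lower}
If $0<s<\sqrt{(n-2k)/(n-2)}$, then $I_s(v)<0$ for some $v$.
\end{Prop}
\begin{proof}
As $v$ runs through cutoffs, $I_s(v)$ tends to $s^2\int_{T_1}b-sa_k$. By the Cauchy--Schwarz inequality this is at most $s^2\sqrt{a_1a_k}-sa_k<0$.
\end{proof}

For $n=7$ and $k=3$ this only reaches $s=1/\sqrt5$, so we use a function growing in the cusp.

\begin{Prop}\label{p:seven}
If $n=7$ and $k=3$, then $I_{1/2}(v)<0$ for some $v$.
\end{Prop}
\begin{proof}
Here $a_1=5\pi/14$, $a_3=\pi/14$, and $T_1$ has width $\ell=\cos\frac\pi7\in(0.9,1)$. Write $\nabla\log\Im\phi=b\,\mathbf e$, where $\mathbf e$ is a unit vector field. The field $-b\,\mathbf e$ has divergence $b^2$, is tangent to the vertical sides, and has outward flux $a_3$ through the circular side. If $v=1$ on the circular side, integration by parts gives $\int b^2v^2=a_3+2\int b\,v\,\mathbf e\cdot\nabla v$. Hence
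\begin{equation}\label{e:square}
I_{1/2}(v)=\int_{T_1}b\,\big|\nabla v-\tfrac12v\,\mathbf e\big|^2-\frac{a_3}2 .
\end{equation}

The angle between $\mathbf e$ and the unit field $\nabla\log y$ is $|\vartheta|$, where $\vartheta=\arg\phi'$. This is a bounded harmonic function on $T_1$. It vanishes on the vertical sides and equals $\arg\phi-\arg\tau$ on the circular side, so $|\vartheta|\leq\frac\pi2$. The maximum principle in the half strip $y>1$ then gives
$$|\vartheta|\leq\arctan\frac{\sin(\pi x/\ell)}{\sinh(\pi(y-1)/\ell)}\leq\frac1{11}e^{-\pi(y-2)}\qquad(y\geq2).$$

Take $v_j=\theta_j\max(1,y/2)^{1/2}$, where $\theta_j=\max\big(0,1-\frac1j\log^+\frac y2\big)$. Since $\int_{T_1}y|\nabla\theta_j|^2=\ell/j\to0$, formula \eqref{e:square} yields
$$\limsup_jI_{1/2}(v_j)\leq\frac14\int_{T_1}bh-\frac{a_3}2,\qquad
h=\begin{cases}1&y\leq2,\\ y\vartheta^2/2&y>2.\end{cases}$$
The part of $T_1$ above height two has area $\ell/2$, so
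$$\int_{T_1}h^2\leq\frac{5\pi}{14}-\frac\ell2+10^{-4}<\frac{4\pi}{14}=4a_3.$$
By the Cauchy--Schwarz inequality $\int_{T_1}bh<2a_3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:polygons}]
By Corollary \ref{c:base} the base has no complementary series. By Theorem \ref{t:index}, the cases $n=5,6$ follow from Proposition \ref{p:upper}, and the case $n=7$ from Proposition \ref{p:seven}. Let $n\geq8$. We have $(n-2k)/(n-2)>\frac14$ exactly when $k<(3n+2)/8$. By Proposition \ref{p:lower} and Lemma \ref{l:coordinates}, each such odd $k\geq3$ contributes at least one to $\ind Q_{1/2}$. The value $k=3$ gives \eqref{e:explicit}.
\end{proof}

\section{Bounds for general surfaces}
\subsection{A gap depending on the genus}
We use two known facts about a stratum of area one translation surfaces. First, the function
$$\Lambda=\sup\{|(\varphi,\varphi)|\mid\varphi\in\cM,\ \|\varphi\|=1\}$$
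is continuous and less than one \cite[Section 2]{Fo2}. Second, let $M_r$ denote averaging over hyperbolic circles of radius $r$ in Teichm\"uller discs. There are a continuous, proper, rotation invariant function $V\geq1$ on the stratum and constants $r,c>0$ with $M_rV\leq\frac14V+c$; see \cite{EM,At}.

\begin{proof}[Proof of Theorem \ref{t:uniform}]
There are finitely many strata of genus $g$, so we fix one. Let $p$ be a real test section of weight zero and put $E=E_1(p)=\int_C\|\nabla p\|^2$. Apply Proposition \ref{p:identity} with $s=1$. Since $Q_1(\varphi)\geq\int_C(1-\Lambda)\|\varphi\|^2\geq0$, both terms on the right of \eqref{e:identity} are at most $E$. Hence $\int_C\|p-\varphi\|^2\leq\int_C\|q\|^2\leq4E$, and
\begin{equation}\label{e:mass}
\int_C(1-\Lambda)\|p\|^2\leq5E .
\end{equation}

The set $\cK=\{V\leq4c\}$ is compact, so $1-\Lambda\geq\delta>0$ on $\cK$. Moreover $M_rV/V\leq\frac12+c1_\cK$. Let $f=\|p\|$, a Lipschitz function on $C$ with $|\nabla f|\leq\|\nabla p\|$. As $M_r$ is symmetric, Schur's test and \eqref{e:mass} give
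$$\int_Cf\,M_rf\leq\int_Cf^2\,\frac{M_rV}V\leq\frac12\int_Cf^2+\frac{5c}\delta E .$$
On the other hand, $\int_C(f^2-fM_rf)$ is half the mean square increment of $f$ along geodesic segments of length $r$, so it is at most $\frac{r^2}2E$. Therefore
$$\int_C\|p\|^2\leq\Big(r^2+\frac{10c}\delta\Big)\int_C\|\nabla p\|^2,$$
and the constant depends only on the stratum.
\end{proof}

\subsection{The Koopman representation}
Let $\Gamma=\Aff(X)$. We write $\kappa$ for its representation on $H$, $\rho$ for its representation on $\cZ/\cE$, and $\|\gamma\|$ for the norm of the derivative of $\gamma$.

\begin{proof}[Proof of Theorem \ref{t:Koopman}]
Suppose that $\kappa$ is tempered. The group $\Gamma$ is virtually free, so it has the rapid decay property \cite{Ha,Jo}. Thus there is $d$ such that for all $p,p'\in H$
$$\sum_{|\gamma|\leq L}|\langle\kappa(\gamma)p,p'\rangle|^2\ll L^d\|p\|^2\|p'\|^2,$$
where $|\gamma|$ is the word length. For fixed $\alpha,\alpha'\in\cZ$, the number $[\gamma_*\alpha,\alpha']$ is a combination of four fixed matrix coefficients of $\kappa$, with coefficients of size $O(\|\gamma\|)$. Since $[\cdot,\cdot]$ is nondegenerate on $\cZ/\cE$,
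\begin{equation}\label{e:RD}
\sum_{|\gamma|\leq L}\frac{\|\rho(\gamma)\|^2}{\|\gamma\|^2}\ll L^d .
\end{equation}

Let $\lambda$ be the top Lyapunov exponent of $\rho$ for the flow $g_t=\operatorname{diag}(e^t,e^{-t})$, and suppose $\lambda>0$. Fix a compact set $\Omega\subset\cG$ projecting onto at least three quarters of the measure of $\Gamma\backslash\cG$. Outside a set of measure $O(1/t)$, an orbit of length $t$ stays below height $t^2$ in the cusps. Such an orbit crosses $O(t^3)$ translates of a fundamental polygon. By Oseledets' theorem, for large $t$ there is thus a set of $\omega\in\Omega$ of measure $\gg1$ such that $g_t\omega\in\gamma\Omega$ for some $\gamma$ with
$$|\gamma|\ll t^3,\qquad\|\gamma\|\asymp e^t,\qquad\|\rho(\gamma)\|\geq e^{\lambda t/2}.$$
Each $\gamma$ accounts for measure $O(e^{-2t})$, so there are $\gg e^{2t}$ such elements. Their contribution to \eqref{e:RD} is $\gg e^{\lambda t}$, a contradiction. Hence $\lambda=0$, and $X$ is one of the two surfaces in Remark \ref{r:Shimura}.

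Conversely, for these surfaces the image of $\cM\omega$ in cohomology does not depend on $\omega\in\cG$ \cite{Mo}. So $\cE\oplus\cM\omega_i$ is $\Gamma$-invariant. By Lemma \ref{l:Hodge} it is the graph $\{p\,\omega_i+(Up)\,\bar\omega_i\mid p\in H\}$ of a contraction $U$. If $\gamma_*\omega_i=a\omega_i+b\bar\omega_i$, invariance of the graph means that
$$\kappa(\gamma)^{-1}U\kappa(\gamma)=(\bar aU+b)(\bar bU+a)^{-1}.$$
We now argue as for homogeneous contractions (see \cite{BaM}). By Sz.-Nagy's dilation theorem, the map $F\mapsto F(U)$ on the disc algebra extends uniquely to a unital completely positive map on $C(S^1)$. By uniqueness this map is $\Gamma$-equivariant. Its minimal Stinespring dilation is therefore a covariant representation of $(C(S^1),\Gamma)$ whose unitary part contains $\kappa$. The action of $\Gamma$ on $S^1$ is topologically amenable, so the unitary part of every covariant representation is weakly contained in the regular representation \cite[Chapters 4 and 5]{BO}.
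\end{proof}

\end{document}
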